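# A Reid–Tai criterion for arbitrary singularities via Hilbert series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach an *age* to every weighting of the coordinates of a singularity. It is read off from the Hilbert series of the initial degeneration, which may be reducible or nonreduced. We show that a klt singularity has minimal log discrepancy at most 1 exactly when some weighting has age at most 1, and that the least age is then the minimal log discrepancy. The formula involves neither the Nash ideal nor a resolution. We also show that the order of the Nash ideal in the jet-theoretic formula cannot be bounded in terms of the dimension, even for quotients of hypersurfaces by a group of order 3.

## 1. Introduction

Let $x$ be a closed point of a normal $\mathbb Q$-Gorenstein complex variety $X$ of dimension $n\ge2$. Shokurov [Sh] reduced termination of flips to two properties of minimal log discrepancies: lower semicontinuity and the ascending chain condition (ACC). A proof of the first has recently appeared [La]. The second is open.

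One difficulty is the lack of formulas for $\operatorname{mld}(x;X)$ that behave uniformly as $X$ varies. The standard tools are the following:

- For quotient singularities, the Reid–Tai criterion uses ages of group elements [Re, Ta].
- For quotients of hypersurfaces, Reid gives necessary conditions for canonicity in terms of weights [Re].
- In general there is a formula in terms of jet schemes [EM]. It involves the Nash ideal. Mallory [Ma] computed this ideal up to integral closure for determinantal varieties and so obtained their minimal log discrepancies.

In this paper we extend the first two tools to all klt singularities. Write $(X,x)=(\tilde X,\tilde x)/G$, where $G$ is a finite group that fixes $\tilde x$ and acts freely in codimension one, and $K_{\tilde X}$ is Cartier. The index one cover is one such presentation.

A *weighting* $w$ consists of an element $g\in G$, generators $y_1,\dots,y_N$ of the maximal ideal of $\tilde x$, and positive rational numbers $w_j$ with
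$$g\cdot y_j=e^{2\pi i w_j}y_j .$$
The generators need not be minimal. Let $F^\lambda$ be the ideal generated by the monomials of weight at least $\lambda$. We define the *age* of $w$ by the expansion at $s=0$
$$\sum_\lambda \dim (F^\lambda/F^{>\lambda})\,e^{-\lambda s}=\frac{c}{s^n}\Bigl(1+\frac{\operatorname{age}(w)}2\,s+O(s^2)\Bigr).$$
For coordinates on $\mathbb A^n$ the age is $\sum w_j$. For a hypersurface $f=0$ it is $\sum w_j-w(f)$.

**Theorem 1.1.** *Let $X$ be klt. Then $\operatorname{mld}(x;X)\le1$ if and only if some weighting has age at most $1$. In this case,*
$$\operatorname{mld}(x;X)=\min_w\operatorname{age}(w).$$

**Corollary 1.2** (Reid–Tai criterion). *An isolated klt singularity is canonical if and only if every weighting has age at least $1$. It is terminal if and only if every weighting has age greater than $1$.*

Nothing is assumed about the initial degeneration. In particular, a weighting need not define a valuation, and its age can be computed from a monomial initial ideal.

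**Remark 1.3.** The cone of $m\times m$ matrices of rank at most $k$, with its standard weighting, has age $km$. This is the minimal log discrepancy found in [Ma]. In general, however, the formula fails for larger minimal log discrepancies (Example 4.2).

Our second result concerns the jet formula. To apply it uniformly, one would like to consider only arcs of bounded order along the Nash ideal. This is not possible.

**Theorem 1.4.** *For every $n\ge4$ there are isolated $n$-dimensional terminal singularities $x\in X_N$, for $N\geq1$, with the following properties.*

1. *$X_N$ is the quotient of a hypersurface of multiplicity $3$ by $\mu_3$. It is Gorenstein if $n\equiv2\pmod 3$.*
2. *$\operatorname{mld}(x;X_N)=(n+1)/3$, and exactly one divisor $E_N$ computes it.*
3. *The Nash order of $E_N$ is at least $2N$.*
4. *The local volume of $X_N$ at $x$ tends to $0$ as $N\to\infty$.*

Thus, even when the dimension, index and minimal log discrepancy are fixed and the computing divisor is unique, neither its Nash order nor the inverse local volume is bounded.

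These results fall short of the ACC, and we do not claim any new case of it.

Both theorems have close antecedents. Filtered rings and their $a$-invariants were used to study rational singularities by Tomari and Watanabe [TW]. The expansion defining the age is that of the index character in [CS]. Our main identity, Proposition 3.3, is a local, twisted form of the comparison between the Donaldson–Futaki invariant and the non-Archimedean Mabuchi functional [Od, BHJ]. What we add is that, below 1, its correction term for nonreduced fibres is enough to pass from real valuations to prime divisors. The examples in Theorem 1.4 use a group acting freely on a log canonical place, which is the mechanism behind the counterexamples of Nakamura and Shibata [NS1, NS2].

The paper is organized as follows. Section 2 fixes notation for discrepancies and the Nash ideal. Section 3 expresses the age as an average over the components of a degeneration. Section 4 proves Theorem 1.1, and Section 5 proves Theorem 1.4.

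## 2. Discrepancies and the Nash ideal

By a *divisorial valuation* we mean a positive rational multiple $v=q\operatorname{ord}_E$, where $E$ is a prime divisor over the variety. For a rational top form $\eta$, its *logarithmic order* is
$$v(\eta)=q(\operatorname{ord}_E\eta+1).$$
We use three standard facts.

- The logarithmic order is unchanged when $v$ is extended to a finite field extension.
- It is unchanged when $v$ is replaced by its Gauss extension to $K(t)$ and $\eta$ by $\eta\wedge dt/t$.
- We have $v(df_1\wedge\dots\wedge df_n)\ge\sum v(f_j)$. Equality holds exactly when the initial forms of the $f_j$ are algebraically independent.

Let $\Omega$ be a $G$-semi-invariant generator of $\omega_{\tilde X}$ at $\tilde x$, and put $A(v)=v(\Omega)$. If $v$ restricts to $q\operatorname{ord}_E$ on $\mathbb C(X)$, then
$$A(v)=q\,a_E(X),$$
where $a_E(X)$ is the log discrepancy. The number $\operatorname{mld}(x;X)$ is the infimum of $a_E(X)$ over the divisors with center $x$.

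**Remark 2.1.** Suppose that $v$ extends $\operatorname{ord}_E$, with ramification index $r$. Its inertia group is cyclic of order $r$. This group acts trivially on the residue field and faithfully on the initial form of a uniformizer. It therefore has a generator $g$ that acts on the degree $\lambda$ part of $\operatorname{gr}_v$ by $e^{2\pi i\lambda}$. We call $g$ the *twist* of $v$.

**Definition 2.2.** The *Nash order* of a divisor $E$ with center $x$ is
$$\min_{f_j\in\mathcal O_{X,x}}\bigl(\operatorname{ord}_E(df_1\wedge\dots\wedge df_n)+1\bigr)-a_E(X).$$

If $X$ is Gorenstein, this is the order along $E$ of the Nash ideal. That ideal is defined by the image of $\bigwedge^n\Omega_X\to\omega_X$.

## 3. The age of a weighting

Fix a weighting $w$. We may take $\tilde X=\operatorname{Spec}R$, with $\Omega$ a global generator and with the $y_j$ generating the ideal of $\tilde x$. For $\lambda\in\mathbb Q$, let $R_\lambda$ be the eigenspace of $g$ with eigenvalue $e^{2\pi i\lambda}$. Put
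$$S=\bigoplus_{\lambda}(F^\lambda\cap R_\lambda)\,t^{-\lambda},$$
graded by $\lambda$, so that $\deg t=-1$.

The ring $S$ is a domain of dimension $n+1$. It is finitely generated, because it is the invariant ring of a finite group acting on the extended Rees algebra of $F$. Since $F$ jumps on $R_\lambda$ only at numbers congruent to $\lambda$ modulo $\mathbb Z$, we have
$$S/tS=\operatorname{gr}_FR.$$
If $g$ has order $r$, then $R[t^{\pm1/r}]$ is finite and étale over $S[1/t]$. In particular $S[1/t]$ is normal.

Let $S'$ be the normalization of $S$, and write
$$\operatorname{div}(t)=\sum_k e_kZ_k$$
on $\operatorname{Spec}S'$. For a graded module $T$ we write $P_T(s)=\sum\dim T_\lambda\, e^{-\lambda s}$. Then $P_{\mathcal O(Z_k)}(s)\sim c_ks^{-n}$ for some $c_k>0$.

### 3.1. The valuations attached to a weighting

Extend $e_k^{-1}\operatorname{ord}_{Z_k}$ to $\mathbb C(\tilde X)(t^{1/r})$. This extension is invariant under scaling of $t^{1/r}$ and takes the value $1$ on $t$. It is therefore the Gauss extension of its restriction $v_k$ to $\mathbb C(\tilde X)$.

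**Lemma 3.1.** *There are a prime divisor $E_k$ over $X$ with center $x$ and a positive integer $q_k$ such that*
$$e_kA(v_k)=q_k\,a_{E_k}(X).$$

*Proof.* Since $y_jt^{-w_j}\in S$, we have $v_k(y_j)\ge w_j>0$. Thus $v_k$ is centered at $\tilde x$. It is a nontrivial restriction of a divisorial valuation, so it is divisorial.

The field $\mathbb C(X)$ lies in the fraction field of $S$. Hence $e_kv_k$ takes integer values on $\mathbb C(X)$, and its restriction has the form $q_k\operatorname{ord}_{E_k}$ with $q_k\in\mathbb Z_{>0}$. ∎

### 3.2. The age as an average

**Lemma 3.2.** *Let $M\subset M'$ be finitely generated torsion-free graded $S$-modules that agree after inverting $t$. Put $Q=M'/M$. Then*
$$P_{M'/tM'}-P_{M/tM}=(1-e^s)P_Q.$$
*If $M$ and $M'$ are $S'$-modules, the right side equals*
$$-s^{1-n}\sum_kc_k\operatorname{length}_{Z_k}(Q)+O(s^{2-n}).$$

*Proof.* The module $Q$ is killed by a power of $t$. It therefore has a Hilbert series, with a pole of order at most $n$ at $s=0$. The first formula follows from the snake lemma applied to multiplication by $t$, which lowers degrees by one. The second follows from additivity of the leading coefficient. ∎

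**Proposition 3.3.** *We have*
$$\operatorname{age}(w)\ \ge\ \frac{\sum_k e_kc_k\bigl(A(v_k)+1-\tfrac1{e_k}\bigr)}{\sum_ke_kc_k},$$
*with equality if $S$ is normal.*

*Proof.* Put $T=S'/tS'$ and $c=\sum e_kc_k$, and write
$$P_T=cs^{-n}\bigl(1+\tfrac\ell2s+O(s^2)\bigr).$$
Lemma 3.2, applied to $S\subset S'$, shows that $\operatorname{age}(w)\ge\ell$, with equality if $S=S'$. We show that $\ell$ equals the stated average.

Let $W=t^{-1}\omega_{S'}$. This is the module of rational $(n+1)$-forms whose poles are bounded by $\operatorname{div}(t)$. We grade it so that $dt/t$ has degree $0$, and compute $P_{W/tW}$ in two ways.

The first computation uses duality. The residue map embeds $W/tW$ in $\omega_T$. It is an isomorphism in codimension one on $\operatorname{Spec}T$, because the normal ring $S'$ is Cohen–Macaulay in codimension two.

The module $T$ is unmixed of dimension $n$. Resolve it over a weighted polynomial ring and dualize the resolution. All the resulting Ext modules other than $\omega_T$ have dimension at most $n-2$. Consequently
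$$P_{W/tW}(s)=(-1)^nP_T(-s)+O(s^{2-n})=cs^{-n}\bigl(1-\tfrac\ell2s+O(s^2)\bigr).\tag{1}$$

The second computation compares $W$ with a free module. Choose $\mu\ll0$ with $g\cdot\Omega=e^{2\pi i\mu}\Omega$. The form
$$\eta=t^{-\mu}\,\Omega\wedge dt/t$$
has degree $\mu$ and generates $W[1/t]$. By the facts recalled in Section 2,
$$\operatorname{ord}_{Z_k}\eta=e_k\bigl(A(v_k)-\mu\bigr)-1.$$
Thus $M=S'\eta$ is contained in $W$, and
$$\operatorname{length}_{Z_k}(W/M)=e_k\bigl(A(v_k)-\mu\bigr)-1+e_k.$$
Since $P_{M/tM}=e^{-\mu s}P_T$, Lemma 3.2 gives
$$P_{W/tW}=cs^{-n}+s^{1-n}\Bigl(\frac{c\ell}2-\sum_kc_k\bigl(e_kA(v_k)+e_k-1\bigr)\Bigr)+O(s^{2-n}).\tag{2}$$
The terms involving $\mu$ have cancelled.

Comparing (1) and (2), we obtain
$$c\ell=\sum_k c_k\bigl(e_kA(v_k)+e_k-1\bigr).\qquad∎$$

## 4. Computing minimal log discrepancies

We begin with a statement that does not require $X$ to be klt.

**Proposition 4.1.** *If $\operatorname{age}(w)\le1$, then there are a prime divisor $E$ with center $x$ and positive integers $e,q$ such that*
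$$q\,a_E(X)\le1-e\bigl(1-\operatorname{age}(w)\bigr).$$
*In particular, $\operatorname{mld}(x;X)\le\operatorname{age}(w)$.*

*Proof.* By Proposition 3.3 and Lemma 3.1, some $k$ satisfies
$$\operatorname{age}(w)\ge A(v_k)+1-\frac1{e_k}=1+\frac{q_ka_{E_k}(X)-1}{e_k}.$$
This is the first assertion.

Since $e\ge1$, it gives $q\,a_E(X)\le\operatorname{age}(w)$. If $a_E(X)\ge0$, the second assertion follows because $q\ge1$. If $a_E(X)<0$, then $\operatorname{mld}(x;X)=-\infty$. ∎

*Proof of Theorem 1.1.* Suppose that $a=\operatorname{mld}(x;X)\le1$. By Proposition 4.1, it suffices to find a weighting of age $a$.

Let $E$ compute $a$. Let $v$ be an extension of $\operatorname{ord}_E$ to $\tilde X$, and let $g$ be its twist. The quotient $X'=\tilde X/\langle g\rangle$ is klt. On it, $v$ restricts to $\operatorname{ord}_{E'}$ for a divisor $E'$ of log discrepancy $a$. Since $\langle g\rangle$ is the inertia group, $v$ is the only extension of $\operatorname{ord}_{E'}$ to $\tilde X$.

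We use the following consequence of [BCHM, Corollary 1.4.3]. An exceptional divisor of log discrepancy at most $1$ over a klt variety can be extracted as the only exceptional divisor of a projective birational morphism, with its negative relatively ample.

Extract $E'$ in this way, and normalize the resulting model in $\mathbb C(\tilde X)$. We obtain a model of $\tilde X$ whose only exceptional divisor defines $v$ and is anti-ample. Hence the Rees algebra of $v$ is finitely generated.

Choose $g$-eigenfunctions $y_j$ that give generators of this algebra and that generate the maximal ideal. Put $w_j=v(y_j)$. By Remark 2.1 this is a weighting, and its filtration consists of the valuation ideals of $v$.

Now $S/tS=\operatorname{gr}_vR$ is a domain and $S[1/t]$ is normal, so $S$ is normal. There is a single component $Z_1$, with $e_1=1$ and $v_1=v$. Proposition 3.3 gives $\operatorname{age}(w)=A(v)=a$. ∎

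*Proof of Corollary 1.2.* Exceptional divisors whose center meets the smooth locus have log discrepancy at least $2$. So $X$ is canonical exactly when $\operatorname{mld}(x;X)\ge1$, and terminal exactly when $\operatorname{mld}(x;X)>1$. Now apply Theorem 1.1. ∎

**Example 4.2.** An age greater than $1$ need not bound the minimal log discrepancy.

Let $H=(\mathbb Z/2)^3$ act on $\mathbb A^7$ through its seven nontrivial characters, and let $X=\mathbb A^7/H$. Every nontrivial element has the eigenvalue $-1$ with multiplicity four. Thus $X$ is Gorenstein, and the toric formula gives
$$\operatorname{mld}(0;X)=4\cdot\tfrac12+3=5.$$

Take $\tilde X=X$, and let $F^j$ be the ideal of invariants of order at least $2j$. The Rees algebra of $F$ is finitely generated and normal, and $F^1$ is the maximal ideal. So $F$ comes from a weighting.

There is one component, with $v_1=\frac12\operatorname{ord}_0$. We have $e_1=2$, because there are invariants of degrees $2$ and $3$. By Proposition 3.3 the age is $\frac72+\frac12=4$, which is less than $5$.

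## 5. Divisors of large Nash order

Let $b=n-2\ge2$, and put
$$\tilde X_N=\{u_0^3+u_1^3+u_2^3=f(z)\}\subset\mathbb A^{3+b},\qquad f=z_1^{9N}+\dots+z_b^{9N}.$$
This hypersurface has an isolated singularity at the origin.

Let $\zeta=e^{2\pi i/3}$. Let $g$ multiply $u_i$ by $\zeta^i$ and each $z_j$ by $\zeta$. The fixed locus of $g$ is the $u_0$-axis, which meets $\tilde X_N$ only at the origin. We set $X_N=\tilde X_N/\langle g\rangle$.

Whenever $\{i,j,l\}=\{0,1,2\}$, the canonical module is generated by
$$\Omega=\pm\frac{du_j\wedge du_l\wedge dz_1\wedge\dots\wedge dz_b}{u_i^2}.\tag{3}$$

*Proof of Theorem 1.4.* **(1)** The element $g$ multiplies $\Omega$ by $\zeta^b$. Hence $X_N$ is Gorenstein when $3$ divides $b$.

**(2)** Let $E$ be a divisor with center $x$. Let $v$ be an extension of $\operatorname{ord}_E$, with twist $g^k$ for some $k\in\{0,1,2\}$.

Suppose first that $k=0$. The locus $z_1=\dots=z_b=0$ is the cone over a smooth plane cubic, which is log canonical. By inversion of adjunction [Ka], the pair $(\tilde X_N,\sum\operatorname{div}z_j)$ is log canonical near the origin. Therefore
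$$A(v)\ge\sum_j v(z_j)\ge b>1+\frac b3.$$

Suppose now that $k\ne0$. Then $v(u_i)\equiv ik/3$ and $v(z_j)\equiv k/3$ modulo $\mathbb Z$. In particular the three numbers $v(u_i)$ are distinct modulo $\mathbb Z$. Choose $i$ with $v(u_i)$ smallest. By (3),
$$A(v)\ge\bigl(v(u_j)-v(u_i)\bigr)+\bigl(v(u_l)-v(u_i)\bigr)+\sum_mv(z_m)\ge\frac13+\frac23+\frac{kb}3.\tag{4}$$
Thus $\operatorname{mld}(x;X_N)\ge1+b/3=(n+1)/3$. In particular $X_N$ is terminal.

Assume that $A(v)=1+b/3$. Then $k=1$ and both inequalities in (4) are equalities. So $v(z_m)=\frac13$ for all $m$, and $v$ is monomial in $u_j,u_l,z_1,\dots,z_b$.

It follows that $3v(u_i)=v(f)=3N$. Since $v(u_i)\equiv i/3$, this forces $i=0$. Hence $v$ extends the monomial valuation on $\mathbb C(u_1,u_2,z)$ given by
$$v(u_1)=N+\tfrac13,\qquad v(u_2)=N+\tfrac23,\qquad v(z_m)=\tfrac13.$$

For this monomial valuation, the initial equation of $u_0$ is $u_0^3=f$. It is irreducible, because $f$ is not a cube. So the monomial valuation has exactly one extension $v$.

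The graded field of this extension is generated by the initial forms of the coordinates, and $g$ acts on its degree $\lambda$ part by $e^{2\pi i\lambda}$. Therefore $v$ takes integer values on $\mathbb C(X_N)$. Since $v(z_1^3)=1$, its restriction is $\operatorname{ord}_{E_N}$ for a prime divisor $E_N$. Formula (3) gives $a_{E_N}(X_N)=1+b/3$. This proves both existence and uniqueness.

**(3)** Functions on $X_N$ pull back to functions on $\tilde X_N$. So the Nash order of $E_N$ is at least the value of $v$ on the Nash ideal of $\tilde X_N$. For a hypersurface this is the Jacobian ideal
$$\bigl(u_0^2,\ u_1^2,\ u_2^2,\ z_1^{9N-1},\dots,z_b^{9N-1}\bigr).$$
Its value is $\min\{2N,\ 3N-\frac13\}=2N$.

**(4)** The local volume is the infimum of $A(v')^n\operatorname{vol}(v')$ over the valuations $v'$ centered at the point [Li]. Let $v'$ be given by the grading of $\tilde X_N$ with $\deg u_i=3N$ and $\deg z_j=1$. Then
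$$A(v')=b,\qquad \operatorname{vol}(v')=\frac{9N}{(3N)^3}=\frac1{3N^2}.$$
Passing to invariants preserves $A(v')$ and does not increase the volume. So the local volume of $X_N$ is at most $b^n/(3N^2)$, which tends to $0$. ∎
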